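# Isolated points and homeomorphism types of Zariski spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the isolated points of the Zariski space Zar(L|D), in the constructible topology, for every domain D and every field L ⊇ D. We classify Zar(D) up to homeomorphism for all countable domains with Krull integral closure, which extends and corrects Spirito's classification for countable Noetherian local domains. We then drop countability. We classify Zar(D) for all two-dimensional Noetherian local domains, and we show that Zar(D) determines the dimension of a Noetherian local domain with uncountable residue field.

## 1. Introduction

Let D be a domain with quotient field K, and let L ⊇ K be a field. Let Zar(L|D) be the set of valuation rings of L containing D, including L itself, and put Zar(D) = Zar(K|D). We always use the *constructible topology*, generated by the sets B(x) = {V : x ∈ V} and their complements. It is compact, Hausdorff and zero-dimensional. Isolated points of prime spectra also refer to the constructible topology.

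We write 𝔪_V and k(V) for the maximal ideal and residue field of V, and k(P) for the residue field at a prime P. The domain D is a *Goldman domain* if K = D[1/f] for some f ∈ D. Throughout, **S denotes the integral closure of D in L**.

### Previous results

The best results I know of are due to Spirito [Sp]. Numbering refers to the arXiv version.

- The point L is isolated if and only if D is Goldman and L/K is algebraic (Proposition 4.1).
- If L = K, a one-dimensional V is isolated if and only if it is the localization of S at an isolated prime (Theorem 5.2). This fails in dimension two (Example 5.4).
- For general V, Theorem 3.4 transfers the question to the spectrum of an unspecified algebra D[x₁,…,xₙ]. Sections 7–8 treat transcendental L/K, extending work of Decaup and Rond [DR].
- Theorem 6.3 describes the isolated points of Zar(D) for Noetherian D. Theorem 6.11 classifies Zar(D) when D is Noetherian, local and countable. It asserts that there is one type in dimension two and one type, the Cantor set, in all higher dimensions.

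The last two theorems need correction, as Example 4.2 shows.

In related work, Olberding [Ol] studies irredundant intersections of valuation rings topologically. Heinzer, Loper and Olberding [HLO] study the constructible topology on the quadratic tree of a two-dimensional regular local ring. De Felipe [dF] studies homeomorphism types in the Zariski topology, where the specialization order gives the dimension.

### New results

The first theorem has no hypothesis on D, on L, or on the dimension of V.

**Theorem A.** *Let V ∈ Zar(L|D), V ≠ L, have centers P on D and Q on S. The following are equivalent.*

1. *V is isolated.*
2. *There are f ∈ D∖P and x ∈ L such that V is the only member of Zar(L|D[1/f]) not containing x.*
3. *One of the following two mutually exclusive conditions holds.*

   **(Loc)** *V = S_Q, and Q is isolated in Spec S.*

   **(Curve)** *There are f ∈ D∖P and a ring R with S[1/f] ⊆ R ⊆ L such that:*
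   - *𝔮 = QS[1/f] is a maximal ideal of S[1/f] and also a prime ideal of R;*
   - *W = R_𝔮 is a valuation ring of L, with V ⊆ W and R ⊄ V;*
   - *F = k(W) has transcendence degree one over k = S[1/f]/𝔮;*
   - *V/𝔪_W is the only extension to F of its restriction to some subfield finitely generated over k. (This is automatic if F/k is finitely generated.)*

*If V is minimal under inclusion, one can take f = 1 in (2).*

So a minimal V ≠ L is isolated exactly when it cannot be omitted from the intersection of all members of Zar(L|D). Moreover, every isolated point V ≠ L that is not a localization of S comes from a curve contracted to a point, as in Spirito's Example 5.4.

Let C be the Cantor set and ω+1 a convergent sequence with its limit. Let C ∨ (ω+1) be obtained by identifying that limit with a point of C. An integer N also denotes the discrete space with N points.

**Theorem B.** *Let D be a countable domain whose integral closure S in K is a Krull domain; for example, any countable Noetherian domain. Let N be the number of height-one primes Q of S such that D/(Q∩D) is Goldman. Then Zar(D) is homeomorphic to the following space.*

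| Condition on D | N finite | N infinite |
|---|---|---|
| (a) dim D ≤ 1 | N+1 | ω+1 |
| (b) dim D ≥ 2, and dim D[1/a] ≤ 1 for some 0 ≠ a ∈ D | impossible | C ⊔ (ω+1) |
| (c) dim D[1/a] ≥ 2 for all 0 ≠ a ∈ D | C ⊔ N | C ∨ (ω+1) |

*These spaces are pairwise non-homeomorphic, and all occur for Noetherian D. Each space in row (c) occurs for Noetherian local domains of every dimension d ≥ 3.*

In Section 5 we attach a topological invariant gr(x) to each point x of a compact Hausdorff space.

**Theorem C.** *Let D be a Noetherian local domain with uncountable residue field, and let L/K be finitely generated. If V ∈ Zar(L|D) has center P, then*

$$\operatorname{gr}(V)=\operatorname{trdeg}\big(k(V)/k(P)\big)+\max(\dim D/P-1,\,0).$$

*If D is not a field, the maximum of gr is dim D − 1 + trdeg(L/K). Consequently, Zar(D) determines dim D among Noetherian local domains with uncountable residue field. The same holds among finitely generated domains over uncountable fields.*

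For example, let D_d be the local ring of affine d-space at the origin. Over ℚ, the spaces Zar(D_d), d ≥ 3, are all homeomorphic. Over ℂ, no two are.

For an infinite cardinal λ, let A_λ be the one-point compactification of a discrete set of size λ. For an infinite cardinal κ, let T_κ be the set of sequences in κ of length at most ω. Its topology is generated by the cones {τ : τ extends σ}, for finite σ, and their complements.

**Theorem D.** *Let D be any two-dimensional Noetherian local domain, with residue field k. Put λ = |Spec D| and κ = max(|k|, ℵ₀). Then Zar(D) ≅ A_λ ⊔ T_κ, and (λ, κ) is a complete homeomorphism invariant.*

I do not obtain a full classification for uncountable domains of dimension at least three.

## 2. Standard facts

**(F1)** Center maps and restriction maps are continuous. If W ∈ Zar(L|D) has center P, then U ↦ U/𝔪_W is a homeomorphism from the closed set {U ∈ Zar(L|D) : U ⊆ W} onto Zar(k(W)|D/P) [Sp, §2 and Lemma 4.2].

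**(F2)** The integral closure in L of a subring A is the intersection of the valuation rings of L containing A. If A is local, those dominating A suffice [Bo, VI, §1, Theorem 3].

**(F3)** Let (A, 𝔫) be local and integrally closed in L, and let y ∈ L satisfy y, y⁻¹ ∉ A. Then some valuation ring of L dominating A has y as a unit, with residue transcendental over A/𝔫.

Indeed, by Seidenberg's lemma [Ka, Theorem 67], y is not a root of a polynomial over A with a unit coefficient. So A[y]/𝔫A[y] is a polynomial ring over A/𝔫, and we take a valuation ring dominating the localization of A[y] at 𝔫A[y].

**(F4)** The integral closure of a Noetherian domain A is a Krull domain. Only finitely many of its primes lie over a given prime of A, and the residue extensions are finite. It is Noetherian if dim A ≤ 2 [Na, (33.2), (33.10), (33.12)].

**(F5)** If a valuation ring V of L dominates a Noetherian local domain (A, 𝔫) with quotient field K, then

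$$\operatorname{rat.rk}V+\operatorname{trdeg}\big(k(V)/(A/\mathfrak n)\big)\le \dim A+\operatorname{trdeg}(L/K).$$

If L = K and equality holds, the value group is finitely generated [Ab].

**(F6)** If V is isolated and has center P, then D/P is Goldman and k(V)/k(P) is algebraic. This follows from (F1) and [Sp, Proposition 4.1].

## 3. Proof of Theorem A

For a finite set Σ ⊆ L, write B(Σ) for the intersection of the sets B(a), a ∈ Σ. The following lemma turns a local pole into a global one. Its cohomological step adapts the classical argument used to contract components of curves; compare [BLR, §6.7].

**Lemma 3.1.** *Let Y = B(Σ) and Y′ = B(z₁) ∪ … ∪ B(z_r), with r ≥ 1, and let u ∈ L. Suppose that Zar(L|D) = Y ∪ Y′ and Y ∩ Y′ ⊆ B(u). Then there are a monic g ∈ D[T] of positive degree and b, x ∈ L such that*

$$g(u)=b+x,\qquad Y\subseteq B(b),\qquad Y'\subseteq B(x).$$

*Proof.* The hypotheses say that Zar(L|D) lies in a certain clopen subset of the compact space of all valuation rings of L. Now Zar(L|D) is the filtered intersection of the closed sets Zar(L|D₀), where D₀ ranges over the finitely generated subrings of D. So the hypotheses hold for some D₀. The conclusion for D₀ implies the conclusion for D, so we may assume D is Noetherian.

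Put Σ′ = Σ ∪ {z₁,…,z_r,u}. Its elements define an L-point of the product, over D, of projective lines indexed by Σ′. Let Z be the reduced closure of its image. This is an integral projective D-scheme whose function field is a subfield of L.

Every member of Zar(L|D) has a center on Z, and every point of Z is such a center. For a ∈ Σ′, let Z_a be the Zariski open set where the a-th coordinate is finite. Then a is regular on Z_a, and a valuation ring has its center in Z_a exactly when it contains a.

Let O be the intersection of the Z_a for a ∈ Σ, and let O′ be the union of the Z_a for a ∈ {z₁,…,z_r}. By the hypotheses, Z = O ∪ O′ and u is regular on O ∩ O′. The Mayer–Vietoris sequence gives an injection of D-modules

$$\Gamma(O\cap O',\mathcal O_Z)\big/\big(\Gamma(O,\mathcal O_Z)+\Gamma(O',\mathcal O_Z)\big)\hookrightarrow H^1(Z,\mathcal O_Z).$$

The right side is finitely generated, by Serre's finiteness theorem [Ha, III.5.2]. Hence, for some n ≥ 1, the class of uⁿ⁺¹ is a D-linear combination of the classes of u,…,uⁿ. This gives g(u) = b + x with b regular on O and x regular on O′. ∎

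**(2) ⇒ (1).** The set {V} = B(1/f)∖B(x) is open.

**(1) ⇒ (2).** By (F6), there is f ∈ D∖P such that (D/P)[1/f] is a field over which k(V) is algebraic. By (F1), V is minimal in X = Zar(L|D[1/f]). We work in X. The argument uses only that V is minimal and isolated, so it also proves the last sentence of the theorem.

Write {V} = B(Σ)∖(B(y₁) ∪ … ∪ B(y_m)). Since V ≠ L, we have m ≥ 1. Let u be one of the y_j of largest value at V, and add all the elements u/y_j ∈ V to Σ. A member of B(Σ) that omits u now omits every y_j. Thus

$$\{V\}=B(\Sigma)\setminus B(u).$$

By minimality, each U ≠ V in X contains an element outside V. Since X∖{V} is compact, it equals B(z₁) ∪ … ∪ B(z_r) for some z_i ∉ V.

Lemma 3.1 gives g(u) = b + x, where b ∈ V and x lies in every U ≠ V. As u ∉ V and V is integrally closed, g(u) ∉ V. Hence x ∉ V.

**(1) ⇒ (3).** Take f, X and x as just constructed. Put S′ = S[1/f], 𝔮 = QS′ and W = V[x]. The ideal 𝔮 is maximal, because it lies over a maximal ideal of D[1/f]. Put k = S′/𝔮.

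*Case 1: 𝔮 ⊄ 𝔪_W.* Choose p ∈ 𝔮 that is a unit of W = ⋃ₙ xⁿV. Then y = pxⁿ ∉ V for large n. Every valuation ring U ≠ V dominating S_Q contains x, and so has y ∈ 𝔪_U. Therefore y is a unit in no valuation ring dominating S_Q.

Since y ∉ S_Q, (F3) gives y⁻¹ ∈ S_Q. This rules out y ∈ 𝔪_U, so V is the only valuation ring of L dominating S_Q. By (F2), V = S_Q. Moreover, Spec S∖{Q} is the image of the compact set Zar(L|D)∖{V} under the center map, so it is closed. Thus (Loc) holds.

*Case 2: 𝔮 ⊆ 𝔪_W.* Let R be the integral closure of S′[x] in L. By (F2), R is the intersection of the members of X other than V. Hence R ⊆ W and R ∩ V = S′. Since 𝔪_W ⊆ 𝔪_V, we get

$$\mathfrak q\subseteq \mathfrak m_W\cap R\subseteq \mathfrak m_V\cap S'=\mathfrak q .$$

So 𝔮 is a prime ideal of R, and R_𝔮 ⊆ W. The residue x̄ ∈ k(W) lies outside the valuation ring V/𝔪_W ⊇ k. It is therefore transcendental over k.

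Let W′ be any valuation ring of L dominating R_𝔮. Some valuation ring of k(W′) contains k and omits x̄. Its preimage in W′ is a member of X omitting x, and so equals V. Hence W′ ⊇ V[x] = W. By (F2), R_𝔮 = W.

Since R/𝔮 is integral over k[x̄], the field F = k(W) has transcendence degree one over k. By (F1), V/𝔪_W is the only member of Zar(F|k) omitting x̄. In particular it is the only extension of its restriction to k(x̄). Thus (Curve) holds.

**(3) ⇒ (1).** Under (Loc), {V} is the preimage of the open set {Q}.

Assume (Curve). Put S′ = S[1/f] and choose x ∈ R∖V. As above, x̄ is transcendental over k. We claim that every U in the open neighborhood B(1/f)∖B(x) of V satisfies U ⊆ W.

First, x𝔮 ⊆ 𝔮 ⊆ U and x⁻¹ ∈ 𝔪_U, so 𝔮 ⊆ 𝔪_U. Next let s ∈ R∖𝔮. Its residue is nonzero and algebraic over k(x̄), so it divides, in R/𝔮, a nonzero element of k[x̄]. Thus

$$sh=g(x)+q$$

for some h ∈ R, q ∈ 𝔮 and monic g ∈ S′[T], possibly g = 1. Since x ∉ U, the right side has value at most zero at U. So 1/(sh) ∈ U, and p/s = ph/(sh) ∈ 𝔪_U for all p ∈ 𝔮. Hence 𝔪_W ⊆ 𝔪_U, which proves the claim.

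By (F1), it remains to show that V/𝔪_W is isolated in Zar(F|k). Let F₀ be the finitely generated subfield in (Curve), enlarged to contain x̄. Then F₀/k(x̄) is finite, so the members of Zar(F₀|k) omitting x̄ form a finite open set. The restriction of V/𝔪_W to F₀ is therefore isolated. Its preimage {V/𝔪_W} is open, as required.

Finally, under (Curve) the proper overring W of V also has center Q on S. This is impossible if V = S_Q, so the two conditions are exclusive. ∎

## 4. Proof of Theorem B

In this section L = K.

**Corollary 4.1.** *Suppose S is a Krull domain. A point V ≠ K of Zar(D) is isolated if and only if V = S_Q for a height-one prime Q such that D/(Q∩D) is Goldman.*

For Noetherian D, the last condition says that only finitely many primes contain Q∩D [Ka, Theorem 146].

*Proof.* Let V ≠ K be isolated, so that Q ≠ 0. Under (Curve) we would have R𝔮 ⊆ 𝔮 ≠ 0. The Krull domain S[1/f] is completely integrally closed, so R = S[1/f] ⊆ V, a contradiction. Thus V = S_Q. This is a Krull valuation ring, so Q has height one. By (F6), D/(Q∩D) is Goldman.

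Conversely, choose f ∈ D∖Q such that QS[1/f] is maximal, and choose 0 ≠ a ∈ Q. The minimal primes over aS are finite in number and have height one. Choose h ∉ Q lying in all of them except Q. Then Q is the only prime containing a and not fh, so (Loc) holds. ∎

*Proof of Theorem B.* Let X = Zar(D), and let I be the set of isolated points other than K. By Corollary 4.1, |I| = N.

The sets B(1/a), for 0 ≠ a ∈ D, form a neighborhood basis of K. Each contains all but finitely many points of I, because S is Krull. So I ∪ {K} is compact. It has N+1 points if N is finite, and is a copy of ω+1 otherwise.

The open set X∖(I ∪ {K}) has no isolated points. Hence the only possible isolated point of the compact set X∖I is K. We claim that

$$K\text{ is isolated in }X\setminus I\iff \dim D[1/a]\le 1\text{ for some }0\ne a\in D. \tag{$*$}$$

If B(1/a) ⊆ I ∪ {K}, all valuation overrings of D[1/a] have dimension at most one, and hence so does D[1/a]. Conversely, if dim D[1/a] ≤ 1, then S[1/a] is a Dedekind domain or a field. Corollary 4.1 then gives B(1/a) ⊆ I ∪ {K}. This proves (∗).

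Since K is countable, X is second countable and so metrizable. By Brouwer's characterization of the Cantor set, every nonempty closed subset of X without isolated points is homeomorphic to C.

In case (a), X = I ∪ {K}.

In case (b), X∖(I ∪ {K}) is nonempty, and it is clopen by (∗). So it is a copy of C. If N were finite, S[1/a] would have finitely many height-one primes, and hence so would S. Then S would be a principal ideal domain, contradicting dim D ≥ 2. Thus X ≅ C ⊔ (ω+1).

In case (c), X∖I ≅ C by (∗). The closed sets X∖I and I ∪ {K} cover X and meet only at K. This gives C ⊔ N or C ∨ (ω+1). The choice of gluing point does not matter, because C is homogeneous.

The listed spaces are distinguished by their cardinality, their number of isolated points, and whether their derived set has an isolated point. Row (a) is realized by ℚ, by semilocalizations of ℤ, and by ℤ. Every countable two-dimensional Noetherian local domain lies in row (b).

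A countable Noetherian local domain of dimension d ≥ 3 lies in row (c), by the standard inequality dim D[1/a] ≥ d − 1. The next example realizes all values of N. ∎

**Example 4.2.** We use the gluing construction behind Nagata's non-catenary rings [Na, Appendix, Example 2]. Let k = ℚ(t₁,t₂,…), let h₀ = d ≥ 3, and let 1 ≤ h₁,…,hₙ ≤ d. Let S be the semilocalization of k[x₁,…,x_d] at the pairwise comaximal primes

$$Q_i=(x_1-i,\ x_2,\dots,x_{h_i}),\qquad 0\le i\le n.$$

Each residue field is abstractly isomorphic to k. So if J is the Jacobson radical of S, there is a ring isomorphism S/J ≅ kⁿ⁺¹. Let D ⊆ S be the preimage of the diagonal.

Then S is a finite D-module, so D is Noetherian by the Eakin–Nagata theorem. It is countable and local, with maximal ideal J, dimension d and integral closure S.

A height-one prime contained in Q₀ lies in infinitely many primes, so it does not contribute to N. Therefore:

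- If h₁ = … = hₙ = 1, then N = n.
- If n = 1 and h₁ = 2, the primes (x₁ − 1 + cx₂)S, for c ∈ ℚ, all contribute. So N is infinite.

In the first case, with n ≥ 1, the localization of S at Q₁ is the only valuation overring omitting 1/(x₁−1). It is isolated, although its center on D has height d. This contradicts Theorem 6.3, Corollary 6.4 and Theorem 6.11(c) of [Sp] as stated. The proof of Theorem 6.3 there produces a height-one prime of S, but such a prime need not contract to a height-one prime of D.

## 5. Proof of Theorem C

### The invariant

Let X be a compact Hausdorff space. An *n-array* is a family (x_α) in X indexed by I₁ × … × Iₙ, where each I_i is uncountable. A 0-array is a single point. A *cofinite box* is a product of cofinite subsets of the I_i. Define the *limit set* and the *slices* by

$$\Lambda=\bigcap_{\Omega\text{ cofinite box}}\overline{\{x_\alpha:\alpha\in\Omega\}},\qquad Z_{i,t}=\overline{\{x_\alpha:\alpha_i=t\}}.$$

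By compactness, Λ is nonempty, and every open set containing Λ contains one of the closures in the intersection.

The array is an *n-grid* if Λ meets no slice. Restricting a grid to uncountable subsets of the I_i gives a grid whose limit set is contained in Λ. Define

$$\operatorname{gr}(x)=\sup\{n:\text{some }n\text{-grid has limit set }\{x\}\}.$$

This is invariant under homeomorphisms, and it can be computed in any closed neighborhood of x.

**Lemma 5.1.** *Let ρ: X → ℤ_{≥0} be a function such that each y has a neighborhood in which ρ(y′) < ρ(y) for all y′ ≠ y. Then the limit set of every n-grid contains a point with ρ ≥ n.*

*Proof.* We use induction on n; the case n = 0 is trivial.

For t ∈ I₁, let Λ_t be the limit set of the (n−1)-array obtained by fixing α₁ = t. It lies in Z_{1,t}, so it is disjoint from Λ. Every open set containing Λ contains Λ_t for all but finitely many t. In particular, each slice Z_{i,s} meets Λ_t for only finitely many t.

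For i ≥ 2 put

$$I_i(t)=\{s\in I_i: Z_{i,s}\cap\Lambda_t=\varnothing\}.$$

For fixed i, this set is uncountable for all but finitely many t. Otherwise, take distinct t₁, t₂, … with every I_i(t_j) countable, and take s ∈ I_i outside their union. Then Z_{i,s} meets Λ_t for all these t, a contradiction.

So for all but finitely many t, the array with α₁ = t restricts to an (n−1)-grid on I₂(t) × … × Iₙ(t). By induction there is y_t ∈ Λ_t with ρ(y_t) ≥ n−1.

Let y be a cluster point of (y_t) along the cofinite filter. Then y ∈ Λ, so y differs from every y_t. Hence ρ(y) > ρ(y_t) ≥ n−1 for some t. ∎

From now on (D, 𝔪, k) and L are as in Theorem C. Fix V with center P, and put

$$e=\operatorname{trdeg}(k(V)/k(P)),\qquad \delta(P)=\max(\dim D/P-1,0).$$

By (F5), e is finite and the value group of V is countable.

### The upper bound

Choose a finitely generated D-algebra A ⊆ V with quotient field L such that k(V) is algebraic over k(ξ), where ξ = 𝔪_V ∩ A.

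**Lemma 5.2.** *There is a countable intersection G of clopen neighborhoods of V such that all members of G contain A, and V is the only member of G with center ξ on A.*

*Proof.* Let v be the valuation of V. For each of the countably many γ ∈ v(A∖{0}), choose a_γ ∈ A of value γ, and put

$$J_\gamma=\{a\in A: v(a)\ge\gamma\},\qquad A_\gamma=A[J_\gamma/a_\gamma],\qquad \xi_\gamma=\mathfrak m_V\cap A_\gamma .$$

Since A is Noetherian, A_γ is a finitely generated D-algebra and ξ_γ is a finitely generated ideal. So {U : A_γ ⊆ U, ξ_γ ⊆ 𝔪_U} is a clopen neighborhood of V. Let G be the intersection of these sets.

Suppose U ∈ G has center ξ on A. The extension k(ξ_γ)/k(ξ) is algebraic, so ξ_γ is maximal among the primes of A_γ over ξ. Hence U has center ξ_γ on A_γ.

Write an element of V as b/a, with a, b ∈ A, and let γ = v(a). Then b/a = (b/a_γ)/(a/a_γ) lies in the localization of A_γ at ξ_γ. Both U and V dominate this local ring. It follows that U dominates V, so U = V. ∎

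Take an n-grid with limit set {V}. After deleting countably many elements from each index set, we may assume it lies in G. Its image under the center map G → Spec A has limit set {ξ}. The images of its slices are compact, and by Lemma 5.2 they omit ξ. So the image is an n-grid in Spec A, with the constructible topology.

For η ∈ Spec A lying over 𝔭 ∈ Spec D, put

$$\rho(\eta)=\operatorname{trdeg}(k(\eta)/k(\mathfrak p))+\delta(\mathfrak p).$$

We check the hypothesis of Lemma 5.1. Let m be the first summand. By Noether normalization, there is f ∈ D∖𝔭 such that (A/η)[1/f] is finite over a polynomial ring in m variables over (D/𝔭)[1/f]. If 𝔭 ≠ 𝔪, we may also take f ∈ 𝔪.

The primes containing η and not f form a constructible neighborhood of η. Let η′ ≠ η be one of them, lying over 𝔭′. Then trdeg(k(η′)/k(𝔭′)) ≤ m, and the inequality is strict if 𝔭′ = 𝔭. If 𝔭′ ≠ 𝔭, then 𝔭 ⊊ 𝔭′ ⊊ 𝔪, so δ(𝔭′) < δ(𝔭). In both cases ρ(η′) < ρ(η).

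Lemma 5.1 now gives n ≤ ρ(ξ) = e + δ(P).

### The lower bound

Put R = D/P, F = k(V), r = δ(P) and n = e + r. Let 𝔫 be the maximal ideal of R. By (F1), it suffices to find an n-grid in Zar(F|R) with limit set {F}. Let y = (y₁,…,y_e) be a transcendence basis of F over k(P).

Choose disjoint uncountable subsets I₁,…,Iₙ of a transcendence basis of k over its prime field. They have the following property:

(†) *Every nonzero polynomial over k in n variables vanishes nowhere on some cofinite box.*

Indeed, its coefficients are algebraic over finitely many basis elements, and it suffices to delete these. Lift the elements of the I_i to R, keeping the same names.

We construct primes Q_α of R[y] such that:

- (i) each nonzero h ∈ R[y] lies outside Q_α for all α in some cofinite box;
- (ii) for each i and t, some nonzero element lies in every Q_α with α_i = t.

If R is a field, take Q_α = (y₁−α₁,…,y_e−α_e) and use (†).

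Otherwise dim R = r+1. Let x₀,…,x_r be a system of parameters of R. Choose a prime P_α of R minimal over the r elements x_i − α_{e+i}x₀, for 1 ≤ i ≤ r. It has height at most r, so it does not contain x₀. Put

$$Q_\alpha=P_\alpha R[y]+(y_1-\alpha_1,\dots,y_e-\alpha_e).$$

Property (ii) holds, because the elements y_j − t and x_i − tx₀ are nonzero.

To prove (i), let R′ be the localization of R[y] at 𝔫R[y]. It is a Noetherian local domain of dimension r+1. So R′/hR′ is zero or has dimension at most r. The analytic spread of an ideal is at most the dimension of the ring [HS, Proposition 5.1.6]. Hence x₀,…,x_r are analytically dependent modulo h: some form over R′ with a unit coefficient takes a value in hR′ at (x₀,…,x_r).

Clearing denominators gives Φ ∈ R[y][X₀,…,X_r], homogeneous of some degree ν in the X_i, such that

$$\Phi\not\equiv0\pmod{\mathfrak n},\qquad \Phi(y;x_0,\dots,x_r)\in hR[y].$$

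If h ∈ Q_α, reduction modulo Q_α gives

$$\Phi(\alpha_1,\dots,\alpha_e;\,1,\alpha_{e+1},\dots,\alpha_n)\,x_0^{\nu}\in P_\alpha .$$

By (†), the first factor is a unit of R for all α in some cofinite box. Since x₀ ∉ P_α, we have h ∉ Q_α on that box. This proves (i).

Now choose V_α ∈ Zar(F|R[y]) centered at Q_α. Each z ∈ F is integral over R[y][1/h] for some h ≠ 0. By (i), z ∈ V_α on a cofinite box. Thus the limit set of (V_α) is {F}.

By (ii), each slice lies in the complement of some B(1/h), and so omits F. Hence (V_α) is an n-grid, and gr(V) = e + δ(P).

### Consequences

Put t = trdeg(L/K), and suppose D is not a field. The formula gives gr(L) = dim D − 1 + t. For V ≠ L, (F5) gives e ≤ ht P + t − 1. Hence

$$\operatorname{gr}(V)\le \operatorname{ht}P+\dim D/P+t-1\le\dim D-1+t.$$

This determines the maximum. Also, D is a field exactly when Zar(D) is a point. So Zar(D) determines dim D.

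Finally, let A be a finitely generated domain over an uncountable field k, with quotient field L. Then Zar(A) is a clopen subset of Zar(L|k) containing L. The formula with D = k gives gr(V) = trdeg(k(V)/k), whose maximum is dim A. ∎

## 6. Proof of Theorem D

Here L = K. By (F4), S is Noetherian and semilocal, and it has λ primes of height one.

By Corollary 4.1, the localizations at these primes are all isolated. Every neighborhood of K contains all but finitely many of them. Together with K, they therefore form a copy of A_λ.

For a local overring R of D, let Y(R) be the set of valuation overrings dominating R. The rest of Zar(D) is the disjoint union of the clopen sets Y(S_M), where M ranges over the finite nonempty set of height-two maximal ideals of S. We show that this union is T_κ.

Let ℛ be the set of two-dimensional normal Noetherian local overrings that dominate D and have residue field finite over k. It contains the rings S_M. For R ∈ ℛ, the set Y(R) is clopen in Zar(R). By Corollary 4.1 it has no isolated points.

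**Step 1: decomposing Y(R).** Let Z be the normalized blowup of the maximal ideal of R, and let E be its closed fiber. The closed fiber of the blowup itself is a one-dimensional projective scheme over the residue field of R.

By (F4), Z is Noetherian of dimension at most two, E has dimension one, and each one-dimensional component of E has exactly κ closed points. Let w₁,…,w_r be the generic points of these components. Their local rings W₁,…,W_r on Z are discrete valuation rings.

Let R′ be the local ring of Z at a closed point of E. This point is constructible, so Y(R′) is clopen in Y(R). As Y(R) has no isolated points, R′ is not a discrete valuation ring. Hence R′ ∈ ℛ.

For each R ∈ ℛ, fix a partition of E into constructible sets E₁,…,E_r with w_i ∈ E_i. Call their preimages in Y(R) the *pieces* of R.

The i-th piece is clopen in Y(R). It consists of the point W_i and κ disjoint clopen sets Y(R′). Each Y(R′) is in turn a finite nonempty disjoint union of pieces. So every piece is the one-point compactification of a disjoint union of κ pieces, which we call its *children*.

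**Step 2: an infinite chain of successive children intersects in one point.** This is the classical argument of Zariski and Abhyankar; compare [Ab].

Such a chain gives rings R₀ ⊂ R₁ ⊂ … in ℛ, each a local ring of the normalized blowup of the previous one. Their union R_∞ is local and integrally closed. The intersection of the chain is nonempty by compactness, and it lies in Y(R_∞). So it suffices to show that R_∞ is a valuation ring.

Suppose z, z⁻¹ ∉ R_∞. By (F3), some valuation overring W dominating R_∞ has residue field transcendental over that of R₀. By (F5), its valuation w has value group ℤ.

Write z = a/b with a, b ∈ R_j. Both a and b are nonunits of R_j. The maximal ideal of R_j generates a principal ideal cR_{j+1}. So z = (a/c)/(b/c), with a/c, b/c ∈ R_{j+1} and 0 ≤ w(a/c) < w(a). Repeating this gives an infinite decreasing sequence of nonnegative integers, a contradiction.

**Step 3: identifying the space.** Start with a piece Π, and index the children of every piece by κ. Each finite sequence in κ determines a piece, and hence its point at infinity. Each infinite sequence determines a point by Step 2.

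This gives a bijection between Π and T_κ under which cones correspond to pieces. The map Π → T_κ is continuous, Π is compact and T_κ is Hausdorff. So it is a homeomorphism.

The space T_κ is the one-point compactification of κ disjoint copies of itself. Splitting off one copy shows that T_κ ≅ T_κ ⊔ T_κ. Hence the union of the sets Y(S_M), which is a finite disjoint union of pieces, is homeomorphic to T_κ. Thus Zar(D) ≅ A_λ ⊔ T_κ.

Finally, λ is the number of isolated points of this space, and κ is the weight of its second derived set T_κ. So the space determines (λ, κ). ∎
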